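\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\BB}{\mathbb B}
\newcommand{\RR}{\mathbb R}
\renewcommand{\SS}{\mathbb S}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}

\begin{document}
\title{Lazard's conjecture on strong\\ cylindrical algebraic decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Abstract: Lazard conjectured that every compact union of cells of a strong
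cylindrical algebraic decomposition of $\RR^n$ is a regular cell complex. We
prove this for $n\le4$, and for sets of dimension at most $3$ in any $\RR^n$,
and we disprove it for every $n\ge5$. We also give an exact local criterion,
valid in all dimensions: a bounded section or sector over a regular cell is
regular if and only if it is locally boundary contractible. In a strong
decomposition it is enough for the $d$-cells to be locally boundary
$(d-3)$-connected, and $d-3$ cannot be lowered. For $n\ge9$, regularity of
strong decompositions is undecidable.

\section{Introduction}

A cylindrical algebraic decomposition (c.a.d.) cuts $\RR^n$ into finitely many
semi-algebraic cells, stacked in cylinders over a decomposition of $\RR^{n-1}$
of the same kind. Collins~\cite{collins} devised it for quantifier elimination.
To read off the topology of a compact set $S$ from a c.a.d., one wants the cells
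in $S$ to form a regular cell complex, since such a complex is determined up to
homeomorphism by its adjacency relation. Lazard~\cite{lazard} isolated the
defects that prevent this in the familiar examples. A c.a.d.\ free of them is
called \emph{strong} (Definition~\ref{def:strong}), and he conjectured that
there are no other defects.

\begin{conjecture}[{\cite[p.~94]{lazard}, \cite[Conjecture~3.13]{DLS}}]
\label{conj}
If a strong c.a.d.\ of $\RR^n$ is adapted to a compact set $S$, then its cells
in $S$ form a regular cell complex.
\end{conjecture}

Schwartz and Sharir~\cite{SS} proved regularity for the output of Collins'
algorithm when it is well-based, which means that none of the polynomials
involved vanishes on a vertical line. Basu, Gabrielov and Vorobjov~\cite{BGV}
obtained regular cells from a monotonicity condition. The closest earlier work
is by Davenport, Locatelli and Sankaran~\cite{DLS}. Their main theorem gives
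regularity for reduced, well-based strong c.a.d.s, however constructed. They
also proved Conjecture~\ref{conj} for $\dim S\le2$, and for $n=3$ on the further
assumption that the $3$-cells are locally boundary simply connected. They
suggested that in general one should assume the cells to be locally boundary
contractible. Recently Michel~\cite{michel} answered several other questions
from~\cite{DLS} in the negative, by examples in $\RR^4$ which do not affect
Conjecture~\ref{conj}.

We settle the conjecture for every $n$. It is true for $n\le4$, and for
$\dim S\le3$ with $n$ arbitrary (Corollary~\ref{cor:low} and
Theorem~\ref{thm:four}). It is false for every $n\ge5$, already with $\dim S=4$
(Theorem~\ref{thm:false}).

The positive results come from a criterion that replaces the algebraic
hypothesis of being well-based by a local topological one, which is necessary as
well as sufficient. A bounded section or sector over a regular cell is regular
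exactly when it is locally boundary contractible (Theorem~\ref{thm:cell}). So
the hypothesis suggested in~\cite{DLS}, imposed on $S$ and its projections, is
the right one (Theorem~\ref{thm:main}), and the well-based theorem is a special
case. For a strong c.a.d.\ one need only check that the sections of dimension
$d\ge4$ are locally boundary $(d-3)$-connected.

The negative results come from a construction showing that every compact
connected polyhedron occurs as a local homotopy type in a strong c.a.d. It shows
that $d-3$ is optimal for every $d\ge4$. It also shows that for $n\ge9$ no
algorithm can tell whether a given strong c.a.d.\ is regular
(Corollary~\ref{cor:undec}), which bears on \cite[Question~1.1(ii)]{DLS}.

From~\cite{DLS} we take the terminology, the use of Smale's mapping theorem, and
the plan of recognising a closed cell by means of the Poincar\'e conjecture. The
difficulty left there is to show that a closed cell is a manifold at all. In
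high dimension its links need not be balls (Example~\ref{ex:mazur}), and we use
the Cannon--Edwards theorem on polyhedral manifolds. Cylindricity supplies the
simple connectivity which that theorem requires.

Section~\ref{sect:cells} contains the topology that does not depend on
cylindricity, and Section~\ref{sect:cad} contains the main results. In
Section~\ref{sect:order} we answer a second question of Lazard, about order
complexes.

\section{Cells and their boundaries}\label{sect:cells}

Open balls and spheres are written $\BB(z,\eps)$ and $\SS(z,\eps)$, and the
standard ones $\BB^d$ and $\SS^{d-1}$. Homology has integer coefficients, and
$H_c^*$ is cohomology with compact supports. We use freely the triangulation and
the local conic structure of semi-algebraic sets
\cite[Theorems~9.2.1 and~9.3.6]{BCR}.

\subsection{Terminology}

\begin{definition}
A \emph{$d$-cell} is a semi-algebraic set $C$ homeomorphic to $\BB^d$. Its
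\emph{boundary} is the closed set $\partial C=\ol C\setminus C$. It is
\emph{regular} if the pairs $(\ol C,C)$ and $(\ol\BB^d,\BB^d)$ are homeomorphic.
A $d$-cell $C$ in a finite partition into cells is \emph{closure finite} if
$\ol C$ is a union of cells, and \emph{well-bordered} if $\partial C$ is a union
of closures of $(d-1)$-cells.
\end{definition}

If all cells are well-bordered, then all are closure finite
\cite[Corollary~2.14]{DLS}. Say that $\partial C$ is \emph{pure} if it has local
dimension $d-1$ at each of its points. A closure finite cell is well-bordered
exactly when its boundary is pure. A compact union of closure finite regular
cells is a \emph{regular cell complex}.

\subsection{Local homotopy types}

Let $U$ be semi-algebraic and $z\in\ol U$. For small $\eps$, the inclusions
among the sets $U\cap\BB(z,\eps)$ are homotopy equivalences. We write
$\Lambda_z(U)$ for their homotopy type and call it the \emph{local type} of $U$
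at $z$. It is contractible if $z\in U$, and otherwise is the homotopy type of
$U\cap\SS(z,\eps)$. We need three elementary facts.
\begin{enumerate}
\item[(L1)] $\Lambda_z(U)$ is a homotopy retract of $U\cap N$ for every
sufficiently small neighbourhood $N$ of $z$.
\item[(L2)] If $N_1\supset N_2\supset\cdots$ is a base of neighbourhoods of $z$
in $\ol U$, and the inclusions $U\cap N_{i+1}\subset U\cap N_i$ are homotopy
equivalences, then $U\cap N_i\simeq\Lambda_z(U)$.
\item[(L3)] If $A$ is semi-algebraic and $V\subset A\times\RR$ is open, with
intervals as its fibres over $A$, then the projection of $V$ onto its image is a
homotopy equivalence.
\end{enumerate}
The first two follow by nesting neighbourhoods between balls. For the third, a
partition of unity gives a section, onto which $V$ deformation retracts
linearly.

\begin{definition}
A cell $C$ is \emph{locally boundary connected}, \emph{$k$-connected} or
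\emph{contractible} if $\Lambda_z(C)$ has that property for all
$z\in\partial C$.
\end{definition}

By (L1) this agrees with \cite[Definition~2.16]{DLS}. By (L2), local types
depend only on the topology of $(\ol C,C)$, so regular cells are locally
boundary contractible.

Let $C$ be a bounded $d$-cell, and triangulate $X=\ol C$ with $\partial C$ as a
subcomplex. Let $\sigma\subset\partial C$ be an open $k$-simplex, with open star
$\st\sigma$. Shrinking the star towards a point $z\in\sigma$ and applying (L2)
gives
\[
\Lambda_z(C)\simeq C\cap\st\sigma\cong\RR^{k+1}\times M_\sigma,\qquad
M_\sigma=\lk(\sigma,X)\setminus\lk(\sigma,\partial C).
\]
Since $C\cap\st\sigma$ is an orientable $d$-manifold, Poincar\'e duality gives
\begin{equation}\label{eq:dual}
H_i(\Lambda_z(C))\cong H_c^{d-i}(C\cap\st\sigma)\cong H_c^{d-i-k-1}(M_\sigma).
\end{equation}

\begin{lemma}\label{lem:stars}
Let $W\subset X$ be open and a union of open simplices. If $\Lambda_z(C)$ is
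contractible for all $z\in W\cap\partial C$, then $W\cap C\hookrightarrow W$ is
a homotopy equivalence. If these local types are only acyclic, it is an
isomorphism on homology.
\end{lemma}

\begin{proof}
The open stars of the simplices in $W$ cover $W$, and a non-empty intersection
of such stars is again one of them. Each is contractible and meets $C$ in a
contractible (respectively acyclic) set. Apply \cite[Corollary~4K.2]{hatcher}
and Whitehead's theorem in the first case, and induction with the
Mayer--Vietoris sequence in the second.
\end{proof}

From now on we put $c(d)=\max(d-3,0)$.

\begin{lemma}\label{lem:threshold}
Let $C$ be a bounded $d$-cell with $\ol C$ acyclic and $\partial C$ pure. If $C$
is locally boundary $c(d)$-connected, then it is locally boundary contractible.
\end{lemma}

\begin{proof}
First let $z$ lie in an open $k$-simplex $\sigma\subset\partial C$ with $k\ge1$.
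The reduced homology of $\Lambda_z(C)$ vanishes in degrees $i\le c(d)$ by
hypothesis, and in degrees $i\ge d-k$ by \eqref{eq:dual}. This leaves only the
case $k=1$, $d\ge3$, $i=d-2$, where the group is $H_c^0(M_\sigma)$. By purity
$\lk(\sigma,\partial C)$ is non-empty, and $M_\sigma$ is dense in
$\lk(\sigma,X)$. So the connected set $M_\sigma$ is not compact, and
$H^0_c(M_\sigma)=0$. Thus $\Lambda_z(C)$ is acyclic.

Let $W$ be the complement in $X$ of the vertices of $\partial C$. By
Lemma~\ref{lem:stars}, $W$ is acyclic. So is $X$, and excision gives
\[
0=H_*(X,W)=\bigoplus_v H_*(\st v,\st v\setminus\{v\}),
\]
the sum being over those vertices. Hence each $\st v\setminus\{v\}$ is acyclic.
By Lemma~\ref{lem:stars} again, so is $C\cap\st v\simeq\Lambda_v(C)$.

All local types are therefore acyclic. If $d\ge4$ they are simply connected,
hence contractible. If $d\le3$, each $M_\sigma$ is a factor of a manifold, so it
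is a homology manifold of dimension at most $2$, and hence a manifold. Being
acyclic, it is a point, a line or a plane.
\end{proof}

\subsection{Recognising spheres and balls}

A \emph{polyhedral homology $h$-manifold} is a compact polyhedron whose local
homology at every point is that of $\RR^h$. Equivalently, the link of each
$k$-simplex has the homology of $\SS^{h-k-1}$. We rely on the following
published results.
\begin{enumerate}
\item[(T1)] A polyhedral homology $h$-manifold is a PL manifold if $h\le3$. For
$h\ge4$ it is a topological manifold if all vertex links are simply connected.
For $h=4$ this follows from Perelman's theorem~\cite{MT}, and for $h\ge5$ it is
due to Cannon~\cite{cannon} and Edwards~\cite{edwards}.
\item[(T2)] A closed topological manifold homotopy equivalent to $\SS^h$ is
homeomorphic to $\SS^h$ \cite{newman,freedman,MT}.
\item[(T3)] A locally flat $(h-1)$-sphere $\Sigma\subset\SS^h$ bounds a closed
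ball on each side~\cite{brown}. For $h\ge5$, a topologically embedded $\Sigma$
is locally flat if both complementary components are locally simply connected at
every point of $\Sigma$ \cite{cernavskii,daverman}.
\item[(T4)] A proper surjection between connected, locally contractible, locally
compact separable metric spaces is a weak homotopy equivalence if its fibres are
contractible and locally contractible~\cite{smale}.
\end{enumerate}

The first step below is a polyhedral form of Mitchell's theorem on the boundary
of a homology manifold~\cite{mitchell}.

\begin{proposition}\label{prop:ball}
Let $C$ be a bounded, locally boundary contractible $d$-cell, $d\ge1$. Then
$\partial C$ is a polyhedral homology $(d-1)$-manifold with the homology of
$\SS^{d-1}$. If $\partial C$ is homeomorphic to $\SS^{d-1}$, as it must be when
$d\le3$, then $C$ is regular.
\end{proposition}

\begin{proof}
Given $z\in\partial C$, subdivide so that $z$ is a vertex, and put $N=\st z$,
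$L=\lk(z,X)$ and $L'=\lk(z,\partial C)$. By Lemma~\ref{lem:stars},
$L\simeq N\setminus\{z\}\simeq N\cap C$ is contractible, so $H_c^*(N)=0$. By
duality, $H_c^*(N\cap C)$ is $\ZZ$ in degree $d$ and zero otherwise. The exact
sequence for the closed subset $N\cap\partial C$ of $N$ then shows that
$H_c^*(N\cap\partial C)$ is $\ZZ$ in degree $d-1$ and zero otherwise. So $L'$
has the homology of $\SS^{d-2}$, as required. Also $X$ is contractible, by
Lemma~\ref{lem:stars}, and $H^*(X,\partial C)=H_c^*(C)$. Hence $\partial C$ has
the homology of $\SS^{d-1}$, and for $d\le3$ it is a sphere.

Suppose that $\partial C\cong\SS^{d-1}$, and form the double
$Z=X\cup_{\partial C}X$. It is homotopy equivalent to the suspension of
$\partial C$, that is, to $\SS^d$. The link of $z\in\partial C$ in $Z$ is
$L\cup_{L'}L$, which is homotopy equivalent to the suspension of $L'$. This has
the homology of $\SS^{d-1}$, and is simply connected if $d\ge3$. The other
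points of $Z$ are manifold points, so their links have the homotopy type of
$\SS^{d-1}$. By (T1) and (T2), $Z\cong\SS^d$.

If $d\ge5$, then $\partial C$ is locally flat in $Z$ by (T3), since $C$ is
locally boundary simply connected. If $d\le4$, then $L\cup_{L'}L$ is a PL sphere
of dimension at most $3$ by (T1) and (T2), and $L'$ is a PL sphere of
codimension one in it. By the Schoenflies theorem in these dimensions the pair
is standard, so again $\partial C$ is locally flat. By (T3), $X$ is a closed
ball with boundary $\partial C$.
\end{proof}

The next lemma is the means by which cylindricity will be used.

\begin{lemma}\label{lem:arcs}
Let a compact semi-algebraic set $H$ be a polyhedral homology $h$-manifold,
$h\ge3$. Suppose that there is a continuous surjection $f\colon H\to\SS^h$ whose
fibres are points or line segments. Then $H\cong\SS^h$.
\end{lemma}

\begin{proof}
By (T4), $f$ is a homotopy equivalence. By (T1) and (T2) it suffices to show
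that the link of every $z\in H$ is simply connected. Its homotopy type is
$\Lambda_z(H\setminus\{z\})$, so we may use any triangulation. Put $p=f(z)$ and
$J=f^{-1}(p)$, and triangulate $H$ so that $J$ is a full subcomplex having $z$
as a vertex. Let $v_0,\dots,v_k$ be the vertices of $J$ in order, and let $e_i$
be the edge $v_{i-1}v_i$.

In the barycentric subdivision, let $N$ be the simplicial neighbourhood of $J$,
and let $Y$ be the union of the simplices of $N$ that miss $J$. Then
$N\setminus J\simeq Y$. Moreover $J$ has arbitrarily small neighbourhoods $N'$
for which $N'\setminus J\hookrightarrow N\setminus J$ is a homotopy equivalence.
Choose an open ball $O$ about $p$ with $f^{-1}(O)\subset N$, and then choose
$N'\subset f^{-1}(O)$. This exhibits $Y$ as a homotopy retract of
$f^{-1}(O\setminus\{p\})$. By (T4), that set is weakly equivalent to
$O\setminus\{p\}\simeq\SS^{h-1}$. So $Y$ is simply connected.

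Let $L_i$ be the link of $v_i$ in the barycentric subdivision. Since $J$ is
full, $L_i\cap L_j=\emptyset$ for $|i-j|\ge2$. The intersection
$L_{i-1}\cap L_i$ is the dual cone of $e_i$, whose base $\Sigma_i\subset Y$ is a
copy of $\lk(e_i,H)$. Each $\Sigma_i$ has the homology of $\SS^{h-2}$, so it is
connected. Now $\bigcup_iL_i$ is obtained from $Y$ by attaching the cones on the
$\Sigma_i$, so it is simply connected. On the other hand, consecutive $L_i$ meet
in cones, so by van Kampen's theorem $\pi_1(\bigcup_iL_i)$ is the free product
of the $\pi_1(L_i)$. Hence every $L_i$ is simply connected.
\end{proof}

\section{Cylindrical decompositions}\label{sect:cad}

Let $D$ be a cell and let $g<h$ be continuous semi-algebraic functions on $D$.
The graph $\Gamma(g)\subset D\times\RR$ is a \emph{section} over $D$, and
$\Delta(g,h)=\{(x,t):x\in D,\ g(x)<t<h(x)\}$ is a \emph{sector}. For sectors we
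also allow $g=-\infty$ and $h=+\infty$.

\begin{definition}
A \emph{c.a.d.}\ $\cP$ of $\RR^n$ is a sequence of partitions $\cP_k$ of
$\RR^k$, $0\le k\le n$, called its \emph{levels}. The cells of $\cP_k$ are
obtained by cutting $D\times\RR$, for each $D\in\cP_{k-1}$, along finitely many
disjoint sections (possibly none). The c.a.d.\ is \emph{adapted} to $S$ if $S$
is a union of cells of $\cP_n$.
\end{definition}

We write $S_k$ for the projection of $S$ to the first $k$ coordinates.

\begin{definition}\label{def:strong}
A c.a.d.\ is \emph{strong} if the cells of every level are well-bordered and
locally boundary connected. It is \emph{strong at the top level} if this holds
for the cells of $\cP_n$.
\end{definition}

In \cite{DLS} the condition is stated for $\cP_n$ and is then used at the lower
levels as well. We shall see that the values of $n$ for which
Conjecture~\ref{conj} holds are the same on either reading.

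\subsection{Cells over a regular base}

The following lemma is essentially \cite[Proposition~5.2]{lazard} together with
\cite[Theorem~3.18]{DLS}.

\begin{lemma}\label{lem:fibres}
Let $C$ be a bounded section or sector over a locally boundary connected cell
$D$. Then the fibres of the projection $\ol C\to\ol D$ are points or segments,
and the projection is a homotopy equivalence.
\end{lemma}

\begin{proof}
For $p\in\ol D$ and small $\delta$, the part of $C$ above $D\cap\BB(p,\delta)$
is connected, so its last coordinates form a bounded interval. The fibre over
$p$ is the intersection of the closures of these nested intervals. Now apply
(T4) and Whitehead's theorem.
\end{proof}

\begin{theorem}\label{thm:cell}
Let $D$ be a regular cell and let $C$ be a bounded section or sector over $D$,
of dimension $d$. The following are equivalent.
\begin{enumerate}
\item[(i)] $C$ is regular.
\item[(ii)] $C$ is locally boundary contractible.
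\item[(iii)] $C$ is locally boundary $c(d)$-connected and $\partial C$ is pure.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (iii). By Lemma~\ref{lem:fibres}, $\ol C$ is contractible,
so (iii) implies (ii) by Lemma~\ref{lem:threshold}.

Assume (ii). By Proposition~\ref{prop:ball} we may suppose that $d\ge4$, and we
must show that the homology manifold $\partial C$ is a sphere. By
Lemma~\ref{lem:arcs} it is enough to map it onto $\SS^{d-1}$ with points and
segments as fibres.

If $C$ is a section, then $\partial C$ is the part of $\ol C$ above $\partial D$.
By Lemma~\ref{lem:fibres}, the projection $\partial C\to\partial D\cong\SS^{d-1}$
is such a map.

If $C=\Delta(g,h)$, then $\partial C$ consists of $\Gamma(g)$, $\Gamma(h)$ and
the part of $\ol C$ above $\partial D$. It is covered by the closed sets
$\partial C\setminus\Gamma(h)$ and $\partial C\setminus\Gamma(g)$. Project these
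onto the two halves of the double $\ol D\cup_{\partial D}\ol D\cong\SS^{d-1}$.
The two projections agree on the overlap, which lies above $\partial D$. The
resulting map has the required fibres, again by Lemma~\ref{lem:fibres}.
\end{proof}

No ambient c.a.d.\ is involved here, so the theorem applies equally to
cylindrical cells that are constructed one at a time. We show next that sectors
need no separate check. The assumption on the base is needed, by an example of
Michel~\cite{michel}.

\begin{lemma}\label{lem:sector}
If $D$, $\Gamma(g)$ and $\Gamma(h)$ are regular, then so is $\Delta(g,h)$.
\end{lemma}

\begin{proof}
Let $z\in\partial\Delta(g,h)$, and put $P=(D\times\RR)\cap\BB(z,\eps)$ with
$\eps$ small. Then $P$ is contractible, and each of $P\cap\Gamma(g)$ and
$P\cap\Gamma(h)$ is contractible or empty. Let $P_-$, $P_0$ and $P_+$ be the
closed subsets of $P$ where $t\le g$, $g\le t\le h$ and $t\ge h$ respectively.

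If $P\cap\Gamma(g)$ is empty, then so is $P_-$, because $P$ is connected.
Otherwise $P_-\cap P_0=P\cap\Gamma(g)$ is a contractible manifold, hence an
absolute retract, and $P_-$ retracts onto it. The same holds for $P_+$. Thus
$P_0$ is a retract of $P$, and is contractible.

Now $P_0$ is a manifold with boundary, being open in
$\{g\le t\le h\}\cong D\times[0,1]$, and its interior is $P\cap\Delta(g,h)$. So
this interior is contractible too, and Theorem~\ref{thm:cell} applies.
\end{proof}

\subsection{Regular c.a.d.s}

\begin{theorem}\label{thm:main}
Let $\cP$ be a c.a.d.\ of $\RR^n$ adapted to a compact set $S$, and suppose that
the cells in $S$ are closure finite. The following are equivalent.
\begin{enumerate}
\item[(i)] For every $k$, the cells of $\cP_k$ make $S_k$ a regular cell
complex.
\item[(ii)] For every $k$, each section of $\cP_k$ in $S_k$ is locally boundary
contractible.
\item[(iii)] For every $k$, each section $C$ of $\cP_k$ in $S_k$ is
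well-bordered and locally boundary $c(\dim C)$-connected.
\end{enumerate}
\end{theorem}

\begin{proof}
For bounded sets, projection commutes with closure. So the cells in each $S_k$
are closure finite, and they are well-bordered exactly when their boundaries are
pure. Hence (i) implies (ii) and (iii).

Conversely, assume (ii) or (iii), and suppose inductively that the cells in
$S_{k-1}$ are regular. The sections in $S_k$ are regular by
Theorem~\ref{thm:cell}. A sector in the compact set $S_k$ lies between two
sections in $S_k$, so it is regular by Lemma~\ref{lem:sector}.
\end{proof}

This contains the well-based theorem \cite[Theorem~3.11]{DLS}. Imposed at each
level, its hypotheses put every section in $S_k$ inside the zero set of a
polynomial that vanishes on no vertical line meeting $S_k$. Over a regular base,
the fibres in Lemma~\ref{lem:fibres} are then finite, hence single points. So
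the closure of the section projects homeomorphically, and (ii) follows by
induction. Of the assumption that $\cP$ is strong, only closure finiteness is
used.

\begin{corollary}\label{cor:low}
Let $\cP$ be a strong c.a.d.\ of $\RR^n$ adapted to a compact set $S$. If every
section of dimension $d\ge4$ in any $S_k$ is locally boundary $(d-3)$-connected,
then $\cP$ makes $S$ a regular cell complex. In particular,
Conjecture~\ref{conj} holds if $\dim S\le3$ or $n\le4$.
\end{corollary}

\begin{proof}
We have $c(d)=0$ for $d\le3$, so Theorem~\ref{thm:main}(iii) holds. Sections in
$S_k$ have dimension at most $\min(\dim S,n-1)$.
\end{proof}

For $n\le4$ nothing need be assumed about the lower levels.

\begin{theorem}\label{thm:four}
Let $n\le4$, and let $\cP$ be a c.a.d.\ of $\RR^n$ that is strong at the top
level. Then every bounded cell of $\cP_n$ is regular, so every compact union of
cells is a regular cell complex.
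\end{theorem}

\begin{proof}
A bounded continuous semi-algebraic function on a bounded open interval extends
continuously to the endpoints. By Lemma~\ref{lem:sector}, the bounded cells of
any c.a.d.\ of $\RR^2$ are therefore regular. For $n\le3$ the result now follows
from Theorem~\ref{thm:cell} and Lemma~\ref{lem:sector}.

Let $n=4$, and let $D\in\cP_3$ be bounded. It is a section or a sector over a
regular cell $E\subset\RR^2$, with bounds $g\le h$, where $g=h$ for a section.
We claim that every component of $\Lambda_z(D)$ is contractible, for all
$z=(p,t_0)\in\partial D$. This is clear if $p\in E$. If $p\in\partial E$, put
\[
A=\{x\in E: g(x)<t_0+\eps,\ h(x)>t_0-\eps\}.
\]
The set $D\cap\bigl(\BB(p,\delta)\times(t_0-\eps,t_0+\eps)\bigr)$ is homotopy
equivalent to its projection $A\cap\BB(p,\delta)$, by (L3) in the case of a
sector. For $\delta\ll\eps$ this is homotopy equivalent to $A\cap\SS(p,\delta)$.
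The latter is a semi-algebraic subset of $E\cap\SS(p,\delta)$, which is a point
or an arc because $E$ is regular. So it is a finite disjoint union of points and
arcs, and the claim follows from (L1).

We now separate the local components of $D$. Triangulate $(\ol D,\partial D)$,
and take a separate copy of $\ol\sigma$ for each open simplex $\sigma\subset D$.
Whenever $\tau\subset D$ is a face of $\sigma$, glue the copy of $\ol\tau$ to
the corresponding face of the copy of $\ol\sigma$. This gives a compact
polyhedron $\wt X$, which we embed in some $\RR^N$, and a semi-algebraic map
$\nu\colon\wt X\to\ol D$ with finite fibres. The dense subset
$\wt D=\nu^{-1}(D)$ maps homeomorphically to $D$. An open simplex
$\rho\subset\partial D$ has one preimage for each component of $D\cap\st\rho$,
and the open star of that preimage meets $\wt D$ in a copy of that component. By
the claim, $\wt D$ is locally boundary contractible. Its dimension is at most
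$3$, so it is regular by Proposition~\ref{prop:ball}.

Let $C\in\cP_4$ be a bounded cell over $D$, and let $\wt C$ be its pull-back to
$\wt D\times\RR$. Then $\nu\times\mathrm{id}$ maps the closure of $\wt C$ onto
$\ol C$ with finite fibres, and maps $\wt C$ homeomorphically to $C$. Suppose
that some $z\in\partial C$ had several preimages, and choose disjoint open
neighbourhoods of them. By compactness, these neighbourhoods would disconnect
the preimage of $C\cap\BB(z,\eps)$ for small $\eps$, although $C$ is locally
boundary connected. So $\nu\times\mathrm{id}$ is a semi-algebraic homeomorphism
between the closures.

If $C$ is a section, then $\dim C\le3$, so $\wt C$ satisfies
Theorem~\ref{thm:cell}(iii) and is regular. If $C$ is a sector, then $\wt C$ is
regular by Lemma~\ref{lem:sector}. In both cases $C$ is regular.
\end{proof}

For larger $n$ we do not know whether the case $\dim S=3$ of
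Corollary~\ref{cor:low} holds when $\cP$ is only strong at the top level.

\subsection{Strong c.a.d.s that are not regular}

We use a section whose limit at the apex of a pyramid depends on the direction
of approach, as with the Whitney umbrella in \cite[Example~2.1]{DLS} and the
examples in \cite{lazard,michel}. The point is to arrange that the set of
directions with a given limit is connected, but otherwise arbitrary.

\begin{proposition}\label{prop:construct}
Let $K\subset\RR^m$, $m\ge1$, be a non-empty compact connected polyhedron. There
is a strong c.a.d.\ of $\RR^{m+3}$ with a bounded section $C$ of dimension $m+2$
such that:
\begin{enumerate}
\item[(i)] $\Lambda_z(C)\simeq K$ for some $z\in\partial C$;
\item[(ii)] every local type of $C$, and of the sector above it, is contractible
or homotopy equivalent to $K$;
\item[(iii)] all other cells, of all levels, are locally boundary contractible.
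\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The function.} We may assume that $K\subset Q=(0,1)^m$. Triangulate
$\ol Q$ linearly, with $K$ as a full subcomplex. Let $\psi\colon\ol Q\to[0,1]$
be affine on each simplex, with value $0$ at the vertices of $K$ and $1$ at the
other vertices. Then $\psi=1$ on $\partial Q$, and for $0<s\le1$ the set
$\{\psi<s\}$ deformation retracts onto $K$. On the cube $I=[0,1]\times\ol Q$,
with points $v=(w,u)$, put
\[
\varphi(w,u)=\max\bigl(w,\psi(u)\bigr).
\]

\emph{The cube.} Choose finitely many affine functions on $\RR^m$ such that each
simplex is a union of their sign cells. For $k=m,\dots,2$ in turn, whenever two
of the functions have zero sets $u_k=\alpha(u_1,\dots,u_{k-1})$ and
$u_k=\beta(u_1,\dots,u_{k-1})$, adjoin $\alpha-\beta$. The sign cells now form a
closure finite c.a.d.\ of $\RR^m$.

Let $\cF$ consist of the sets $\{0\}\times G$, for sign cells $G\subset\ol Q$,
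together with the open faces of $I$ not contained in $\{w=0\}$. This is a
cylindrical, closure finite partition of $I$ into relatively open convex
polyhedra. Let $F_0\in\cF$ be the interior of $I$. On every other $F\in\cF$ the
function $\varphi$ is affine: it equals $\psi$ if $w=0$ on $F$, and equals $1$
otherwise. For every $F\in\cF$, the extreme values of $\varphi$ on $\ol F$ are
attained at $0$-cells of $\cF$. For $F_0$ these values are $0$ and $1$.

\emph{The first $m+2$ levels.} Partition the pyramid
$\Pi=\{(r,rv):0\le r\le1,\ v\in I\}$ into its apex $o$ and the sets
\[
E_F=\{(r,rv):0<r<1,\ v\in F\},\qquad E'_F=\{1\}\times F\qquad(F\in\cF).
\]
This partition is again cylindrical and closure finite. For $1\le k\le m+2$ and
each cell $E$ of the projection $\Pi_{k-1}$, add the two parts of $E\times\RR$
above and below $\Pi_k$, each multiplied by $\RR^{m+2-k}$. The result is a
closure finite c.a.d.\ of $\RR^{m+2}$ whose cells, at every level, are
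relatively open convex polyhedra. Such cells are locally boundary contractible
and have pure boundary, so this c.a.d.\ is strong.

\emph{The last level.} Define $g(r,rv)=\varphi(v)$ on $\Pi\setminus\{o\}$. Over
each $E_F$ and $E_F'$, take the graph of $g$ as the only section. Over $o$, take
as sections the values of $\varphi$ at the $0$-cells of $\cF$. Take no sections
elsewhere. Write $A_F^=$, $A_F^>$ and $A_F^<$ for the cells over $E_F$ on which
$t=g$, $t>g$ and $t<g$ respectively, and put $C=A_{F_0}^=$.

The cells over $o$, and those not over $\Pi$, are convex and closure finite.
Where $r>0$ the function $g$ is continuous, and the substitution $t\mapsto t-g$
turns the remaining cells into convex ones. So all the required properties hold
there, and we need only examine the closures of the $A_F^*$ above $o$.

We have
\[
\ol{A_F^=}=\{(r,rv,t):0\le r\le1,\ v\in\ol F,\ t=\varphi(v)\},
\]
and similarly for the two sectors, with $t\ge\varphi(v)$ or $t\le\varphi(v)$. If
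$\varphi(\ol F)=[a,b]$, the parts of these closures above $o$ are $[a,b]$,
$[a,\infty)$ and $(-\infty,b]$. These are unions of cells, so the c.a.d.\ is
closure finite.

Next we check that $\partial A_F^*$ is pure. If $\dim F\ge1$ then $a$ and $b$
are attained on $\partial F$. If $\dim F\ge2$ then $\partial F$ is connected, so
$\varphi(\partial F)=[a,b]$. Hence, if $\dim A_F^*\ge3$, each point of
$\partial A_F^*$ above $o$ lies in the closure of some $A_{F'}^*$ with
$F'\subset\partial F$. It is thus a limit of points of $\partial A_F^*$ with
$r>0$, where the local dimension is correct. If $\dim A_F^*=2$, the part above
$o$ is a non-degenerate interval or an endpoint of some $A_{F'}^=$ with
$F'\subset\partial F$, so the boundary has no isolated point. If $\dim A_F^*=1$
there is nothing to check. So all cells are well-bordered.

Finally let $z=(o,t_0)\in\partial A_F^*$. The sets
$N_\eps=\{r<\eps,\ |t-t_0|<\eps\}$ form a base of neighbourhoods of $z$ in
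$\Pi\times\RR$. Using (L3) for the sectors, we see that $A_F^=$, $A_F^>$ and
$A_F^<$ meet $N_\eps$ in sets homotopy equivalent, respectively, to
\[
F\cap\{|\varphi-t_0|<\eps\},\qquad F\cap\{\varphi<t_0+\eps\},\qquad
F\cap\{\varphi>t_0-\eps\}.
\]
For $F\ne F_0$ these are convex. For $F=F_0$, project them to $Q$. The fibres
are intervals, because $\varphi$ is monotone in $w$, so (L3) applies. The image
is $Q$ in the third case, and $Q\cap\{\psi<t_0+\eps\}$ in the first two. That
set equals $Q$ if $t_0\ge1$. If $0\le t_0<1$ and $\eps$ is small, it deformation
retracts onto $K$. These equivalences are compatible with decreasing $\eps$, so
by (L2) they compute the local types. This proves (i)--(iii). Since $K$ is
connected, the c.a.d.\ is strong.
\end{proof}

\begin{theorem}\label{thm:false}
For all $n>d\ge4$ there is a strong c.a.d.\ of $\RR^n$, with all cells of all
levels locally boundary $(d-4)$-connected, that has a bounded non-regular
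$d$-cell. Thus the bound $d-3$ in Corollary~\ref{cor:low} is optimal, and
Conjecture~\ref{conj} holds in $\RR^n$ if and only if $n\le4$.
\end{theorem}

\begin{proof}
For $n=d+1$, apply Proposition~\ref{prop:construct} to the boundary
$K\cong\SS^{d-3}$ of a cube in $\RR^{d-2}$. This $K$ is $(d-4)$-connected but
not contractible, so $C$ is not regular. The c.a.d.\ is adapted to the compact
set $S=\ol C$. To pass from $n$ to $n+1$, take the single section $x_{n+1}=0$
over every cell; this preserves all the stated properties.
\end{proof}

For $n>d+1$ these c.a.d.s are, at the top level, reduced and well-based with
respect to the polynomial $x_n$. So the hypotheses of \cite[Theorem~3.11]{DLS}
have to be understood at every level, as we understood them above.

\begin{corollary}\label{cor:undec}
Fix $n\ge9$. No algorithm decides, given a strong c.a.d.\ of $\RR^n$ defined
over $\mathbb Q$ and a compact union $S$ of its cells, whether these cells make
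$S$ a regular cell complex.
\end{corollary}

\begin{proof}
By a theorem of Novikov (see \cite[Theorem~3.1]{MTW}), there is a computable
sequence of PL homology $5$-spheres $\Sigma_i$ for which simple connectivity is
undecidable. Remove an open $5$-simplex from $\Sigma_i$. The resulting
polyhedron $K_i$ is connected, and it is contractible exactly when $\Sigma_i$ is
simply connected.

Each $\Sigma_i$ bounds a contractible PL manifold~\cite{kervaire}, whose double
is a PL $6$-sphere. So $K_i$ embeds piecewise linearly in $\RR^6$, and a
rational embedding can be found by exhaustive search. The construction in
Proposition~\ref{prop:construct} is effective and gives a strong c.a.d.\ of
$\RR^9$. By Theorem~\ref{thm:main}, it makes $\ol C$ a regular cell complex if
and only if $K_i$ is contractible. Larger $n$ are reached as before.
\end{proof}

A similar reduction is used in \cite{GKR} for regular points of piecewise linear
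functions.

Two examples mark the limits of Theorem~\ref{thm:cell}. Both use Mazur's compact
contractible PL $4$-manifold $M\subset Q=(0,1)^4$, whose boundary is not simply
connected~\cite{mazur}.

\begin{example}\label{ex:mazur}
The homeomorphism with a ball cannot always be semi-algebraic. Take $K=M$ in
Proposition~\ref{prop:construct}. Then $C$ is a regular $6$-cell. Put
$J=\{o\}\times[0,1]$. For $0<t_0<1$ and small $\eps$ we have
\begin{equation}\label{eq:J}
(\partial C\setminus J)\cap N_\eps\cong
(0,\eps)\times\{u\in Q:|\psi(u)-t_0|<\eps\},
\end{equation}
since on $\partial I$ we have $\varphi<1$ only where $w=0$. This set is homotopy
equivalent to the boundary $\psi^{-1}(t_0)$ of a regular neighbourhood of $M$,
and hence to $\partial M$. But a semi-algebraic arc in $\SS^5$ is smooth at all
but finitely many points, and at a smooth interior point its complement has
local type $\SS^3$.
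\end{example}

\begin{example}
Some assumption on the base is necessary. Let $\rho$ be the distance to $M$, and
put $\Phi(u)=(\rho(u),\rho(u)u)\in\RR^5$. This map collapses $M$ to $0$ and is
otherwise injective. The $5$-cell
\[
C=\{(r,ru,\Phi(u)):0<r<1,\ u\in Q\}\subset\RR^{10}
\]
is obtained from an open pyramid by taking five sections in succession. Its
local type is $M$ at the origin and a point elsewhere, so it is locally boundary
contractible. Near the origin, however, $\partial C$ is homeomorphic to
$\ol Q/M$, and so to the cone on $\partial M$. This is not a manifold, so $C$ is
not regular.
\end{example}

\section{The order complex}\label{sect:order}

Let $\cP$ be a strong c.a.d.\ adapted to a compact set $S$, and let $\cE$ be the
set of cells in $S$, ordered by inclusion of their closures. Write $\|\cE\|$ for
the geometric realisation of its order complex. A question of Lazard, in the
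form given in \cite[Question~4.2]{DLS}, asks whether $\|\cE\|$ is homeomorphic
to $S$. This is so for every regular cell complex \cite[12.4]{bjorner}.

\begin{theorem}
The spaces $\|\cE\|$ and $S$ are always homotopy equivalent. They are
homeomorphic if $n\le4$ or $\dim S\le3$. For every $n\ge5$ there is an example
in which they are not homeomorphic.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:fibres} and induction on $n$, the closure of each $C\in\cE$ is
contractible. Since $\|\cE_{\le C}\|$ is the cone on $\|\cE_{<C}\|$, we can
build inductively a map $\|\cE\|\to S$ taking each $\|\cE_{\le C}\|$ into
$\ol C$. We claim that it is a homotopy equivalence for every closed union $T$
of cells. Choose a maximal cell $C$ in $T$. Then $T$ is the union of
$T\setminus C$ and $\ol C$ along $\partial C$, and the order complex splits in
the same way. The claim follows by induction on the number of cells and the
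gluing lemma for homotopy equivalences.

The second assertion follows from Corollary~\ref{cor:low}.

For the third it suffices to treat $n=5$. Take $S=\ol C$ in
Proposition~\ref{prop:construct}, with $K$ a polygonal circle in $\RR^2$, and
put $J=\{o\}\times[0,1]$. Then $S\setminus J\cong(0,1]\times I$ is a
$4$-manifold with boundary. By Theorem~\ref{thm:main}, $\partial C$ is a regular
cell complex, so $\|\cE\|$ is homeomorphic to the cone on $\partial C$.

Since $K$ is full, $\psi$ takes every value in $(0,1)$ both inside and outside
the circle $K$. By \eqref{eq:J}, which holds for any $K$, the segment $J$
locally separates $\partial C$ at each of its interior points $z$. So the
$2$-dimensional set $J\times(0,1)$ locally separates the cone at each point
$(z,s)$ with $0<s<1$. A closed set of dimension $2$ cannot locally separate a
$4$-manifold with boundary \cite[Chapter~IV]{HW}. The points at which $\|\cE\|$
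fails to be such a manifold therefore include an open square. The corresponding
points of $S$ all lie in the segment $J$, so the two spaces are not
homeomorphic.
\end{proof}

Thus the adjacency relation of a strong c.a.d.\ always determines the homotopy
type of $S$, even when the decomposition is not regular.

\end{document}
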